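\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assum}{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dmu}{\,\mu(\diff\theta)}
\newcommand{\dnu}{\,\nu(\diff\theta)}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{An elementary proof of the asymptotic log-Harnack inequality for Markovian lifts of stochastic Volterra integral equations}
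\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Hamaguchi's asymptotic log-Harnack inequality for the Markovian lift of a stochastic Volterra integral equation with a completely monotone kernel. The constants are unchanged, and the diffusion coefficient need not be bounded. We write the lift as an explicit function of the path of one finite dimensional It\^o process. A single energy inequality for this function, used with two different exponential weights, both constructs the lift and gives the coupling estimate. The proof requires no infinite dimensional stochastic calculus.
\end{abstract}

\noindent\textbf{Keywords:} Stochastic Volterra integral equation; Markovian lift; asymptotic log-Harnack inequality; generalized coupling.

\section{Introduction}\label{intro}

This paper concerns the stochastic Volterra integral equation (SVIE)
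\begin{equation}\label{eq_SVIE}
	X_t=x(t)+\int^t_0K(t-s)b(X_s)\,\diff s+\int^t_0K(t-s)\sigma(X_s)\,\diff W_s,\quad t>0,
\end{equation}
with coefficients $b:\bR^n\to\bR^n$ and $\sigma:\bR^n\to\bR^{n\times d}$ and a completely monotone kernel $K(t)=\int e^{-\theta t}\dmu$, which may blow up at $t=0$. A typical example is the Gamma kernel $K(t)=e^{-\beta t}t^{\alpha-1}/\Gamma(\alpha)$ with $\alpha\in(\frac12,1)$. Following an idea of Carmona and Coutin \cite{CaCo98}, one removes the memory from \eqref{eq_SVIE} by keeping one variable for each decay rate $\theta$. If $x(t)=\int e^{-\theta t}y(\theta)\dmu$, then $X_t=\mu[Y_t]:=\int Y_t(\theta)\dmu$, where the \emph{lift} $Y$ solves the stochastic evolution equation (SEE)
\begin{equation}\label{eq_SEE}
	\diff Y_t(\theta)=-\theta Y_t(\theta)\,\diff t+b(\mu[Y_t])\,\diff t+\sigma(\mu[Y_t])\,\diff W_t,\qquad Y_0(\theta)=y(\theta).
\end{equation}

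Hamaguchi \cite{Ha24} realized $Y$ as a Markov process on a weighted $L^2$-space and observed that its semigroup $\{P_t\}_{t\geq0}$ typically fails to be strong Feller. His main theorem \cite[Theorem 4.2]{Ha24} states that, for Lipschitz coefficients and bounded non-degenerate $\sigma$,
\begin{equation}\label{eq_intro}
	P_t\log f(\bar y)\leq\log P_tf(y)+C_1\|y-\bar y\|^2+C_2e^{-\beta t/2}\|y-\bar y\|\,\|\nabla\log f\|_\infty,
\end{equation}
where $\beta=\inf\mathrm{supp}\,\mu$ and the constants $C_1,C_2$ are explicit. Such \emph{asymptotic log-Harnack inequalities} originate with Xu \cite{Xu11} and Bao, Wang and Yuan \cite{BaWaYu19}. When $\beta>0$, \eqref{eq_intro} yields the asymptotic strong Feller property and shows that there is at most one invariant probability measure.

The proof in \cite{Ha24} has three layers.\footnote{We use the numbering of the arXiv version of \cite{Ha24}.} The first is a calculus for Hilbert-valued stochastic convolutions, based on a maximal inequality and the stochastic Fubini theorem (Lemma 2.7 there). The second is a solution theory for SEEs with random, locally Lipschitz coefficients (Theorems 2.16--2.18 and the Appendix), which the coupling equation requires. The third is the coupling argument (Section 4.2). It estimates the coupling under a sequence of stopped measures, proves that the Girsanov density is a uniformly integrable martingale, and concludes with a general Yamada--Watanabe theorem and Young's entropy inequality. More recently, Hamaguchi \cite{Ha26} extended the inequality to matrix-valued kernels while proving exponential ergodicity. That work builds a generalized coupling, in the sense of Butkovsky, Kulik and Scheutzow \cite{BuKuSc20}, on top of a solution theory for SEEs in a Gelfand triplet.

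How much of this machinery does \eqref{eq_intro} need? We prove the inequality with the same constants, together with the well-posedness of \eqref{eq_SEE}, from finite dimensional It\^o calculus and the contraction principle. There are three simplifications.
\begin{itemize}
\item[(1)]
\emph{The unknown is an $\bR^n$-valued It\^o process, and the lift is an explicit function of its path.} Measurability and path continuity of the lift can then be read off from the formula. This replaces the first layer. See Section \ref{lift-path}.
\item[(2)]
\emph{One energy inequality gives both well-posedness and the coupling estimate.} We use it with the weight $e^{\gamma t}$, first for very negative $\gamma$ and then for $\gamma=\beta$. Every equation that occurs is globally Lipschitz, so one contraction replaces the second layer. See Lemmas \ref{lemm_energy} and \ref{lemm_fixed}.
\item[(3)]
\emph{The coupling is estimated under the original measure, and the control is removed by Jensen's inequality.} We never need to know whether the Girsanov density is a true martingale. See Lemma \ref{lemm_cost}.
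\end{itemize}

Several ingredients are borrowed. The weight $r(m\vee\theta)$, the splitting argument in Lemma \ref{lemm_Lip}, the feedback with its gain $\lambda$, and the use of It\^o's formula for each fixed $\theta$ all come from \cite{Ha24}. The integration by parts behind (1) and the exponentially weighted norm in (2) are classical devices. Estimating a controlled process under the original measure is the generalized coupling method \cite{BuKuSc20}, which was applied to lifts in \cite{Ha25,Ha26}. We claim no priority for this viewpoint, or for the removal of the bound on $\sigma$ that comes with it. Lemma \ref{lemm_cost} is a form of the easy half of the Bou\'e--Dupuis formula \cite{BoDu98}; see also \cite{Le13} and \cite[Theorem A.2]{BuKuSc20}. Our contribution is the reduction in (1) and (2), which turns these ideas into a complete elementary proof. The step-by-step comparison above is with \cite{Ha24} only, and we do not treat the more general kernels of \cite{Ha26}.

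Section \ref{lift} constructs the lift, and Section \ref{Harnack} states and proves the inequality. No result of the papers just cited is used in the proofs.

\subsection*{Notations}

A \emph{basis} is a filtered probability space $(\Omega,\cF,\bF,\bP)$ satisfying the usual conditions, together with a $d$-dimensional $\bF$-Brownian motion $W$. We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. Integrals in $\theta$ run over $[0,\infty)$ unless indicated otherwise. For a real function $g$ on a normed space, we put
\begin{equation*}
	\|\nabla g\|_\infty:=\sup_y\limsup_{\bar y\to y}\frac{|g(y)-g(\bar y)|}{\|y-\bar y\|}.
\end{equation*}
This number bounds the Dini derivatives of $g$ along every segment parametrized by arc length, so it is a Lipschitz constant for $g$.

\section{Construction of the Markovian lift}\label{lift}

The following two assumptions are in force from now on. We leave aside the trivial case $K=0$.

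\begin{assum}\label{assum_kernel}
$K(t)=\int e^{-\theta t}\dmu$ for a non-zero Radon measure $\mu$ on $[0,\infty)$. There is a non-increasing function $r$ on $[0,\infty)$ with $1\wedge\theta^{-1/2}\leq r(\theta)\leq1$ such that $M:=\int r(\theta)\dmu<\infty$.
\end{assum}

\begin{assum}\label{assum_Lip}
For some $L>0$ and all $x,\bar x\in\bR^n$, we have $|b(x)-b(\bar x)|+|\sigma(x)-\sigma(\bar x)|\leq L|x-\bar x|$.
\end{assum}

We fix any $m\geq1$ such that
\begin{equation}\label{eq_m}
	2L^2(1+M)\int_{[m,\infty)}r(\theta)\dmu\leq1.
\end{equation}
Since $M<\infty$, every sufficiently large $m$ has this property. We set
\begin{equation}\label{eq_lambda}
	\lambda:=1+2L^2(1+M)r(m)^{-2},\qquad\beta:=\inf\mathrm{supp}\,\mu.
\end{equation}

\subsection{State space and an equivalent norm}\label{lift-space}

As in \cite{Ha24}, let $\cH_\mu$ and $\cV_\mu$ be the Hilbert spaces of $\mu$-equivalence classes of Borel functions $h:[0,\infty)\to\bR^n$ with the norms
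\begin{equation*}
	\|h\|^2_{\cH_\mu}:=\int r(\theta)|h(\theta)|^2\dmu,\qquad\|h\|^2_{\cV_\mu}:=\int(1+\theta)r(\theta)|h(\theta)|^2\dmu.
\end{equation*}
For $h\in\cH_\mu$, put $\mu[h]:=\int h\,\diff\mu$ if $h\in L^1(\mu)$, and $\mu[h]:=0$ otherwise. This map is Borel, because $\int_{[0,k]}h\,\diff\mu$ and $\int_{[0,k]}|h|\,\diff\mu$ are continuous in $h$ for each $k\in\bN$.

\begin{defi}\label{defi_mild}
A \emph{mild solution} of \eqref{eq_SEE} with initial condition $y\in\cH_\mu$ is a continuous adapted $\cH_\mu$-valued process $Y$ such that
\begin{equation*}
	\int^T_0\big\{\|Y_t\|^2_{\cV_\mu}+|b(\mu[Y_t])|+|\sigma(\mu[Y_t])|^2\big\}\,\diff t<\infty\quad\text{a.s.\ for each $T>0$},
\end{equation*}
and such that, for each $t\geq0$, almost surely and for $\mu$-a.e.\ $\theta$,
\begin{equation}\label{eq_mild}
	Y_t(\theta)=e^{-\theta t}y(\theta)+\int^t_0e^{-\theta(t-s)}b(\mu[Y_s])\,\diff s+\int^t_0e^{-\theta(t-s)}\sigma(\mu[Y_s])\,\diff W_s.
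\end{equation}
Here the stochastic integral is taken in a version that is jointly measurable in $(\omega,\theta)$.
\end{defi}

All our estimates use the measure $\nu(\diff\theta):=r(m\vee\theta)\dmu$. For $h\in\cH_\mu$, write
\begin{equation*}
	\nu[h]:=\int h(\theta)\dnu,\qquad\|h\|_\nu^2:=\int|h(\theta)|^2\dnu,\qquad\cE(h):=\int\theta|h(\theta)|^2\dnu.
\end{equation*}
The density $r(m\vee\theta)=r(m)\wedge r(\theta)$ lies between $r(m)r(\theta)$ and $r(\theta)$. Hence $\nu$ has mass at most $M$, the sum $\|h\|^2_\nu+\cE(h)$ is comparable to $\|h\|^2_{\cV_\mu}$, and
\begin{equation}\label{eq_norms}
	r(m)\|h\|^2_{\cH_\mu}\leq\|h\|^2_\nu\leq\|h\|^2_{\cH_\mu},\qquad|\nu[h]|^2\leq M\|h\|^2_\nu,\qquad\cE(h)\geq\beta\|h\|^2_\nu.
\end{equation}
We treat drift and diffusion as a pair. Equip $\bR^n\times\bR^{n\times d}$ with the norm $|(a,c)|_*:=(|a|^2+M|c|^2)^{1/2}$, and let
\begin{equation*}
	F(h):=\big(b(\mu[h]),\sigma(\mu[h])\big),\quad h\in\cH_\mu.
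\end{equation*}

\begin{lemm}\label{lemm_Lip}
For all $h,\bar h\in\cV_\mu$,
\begin{equation*}
	|F(h)-F(\bar h)|^2_*\leq(\lambda-1)|\nu[h-\bar h]|^2+\cE(h-\bar h).
\end{equation*}
\end{lemm}

\begin{proof}
Let $g\in\cV_\mu$. On $[m,\infty)$ we have $\nu=r\mu$ and $r(\theta)^{-1}\leq\theta r(\theta)$. The Cauchy--Schwarz inequality therefore gives
\begin{equation*}
	\Big(\int_{[m,\infty)}|g|\,\diff\mu\Big)^2\leq\cE(g)\int_{[m,\infty)}r\,\diff\mu.
\end{equation*}
The measure $\mu-r(m)^{-1}\nu$ lies between $0$ and $\one_{[m,\infty)}\mu$. Thus $g\in L^1(\mu)$, and
\begin{equation*}
	|\mu[g]|^2\leq2r(m)^{-2}|\nu[g]|^2+2\cE(g)\int_{[m,\infty)}r\,\diff\mu.
\end{equation*}
Take $g=h-\bar h$. Since $|F(h)-F(\bar h)|^2_*\leq L^2(1+M)|\mu[g]|^2$, the claim follows from \eqref{eq_m} and \eqref{eq_lambda}.
\end{proof}

\subsection{Pathwise lifts of It\^o processes}\label{lift-path}

Fix $T>0$. Let $\cL^0$ be the space of predictable $\bR^n\times\bR^{n\times d}$-valued processes $p=(a,c)$ on $[0,T]$ with $\int^T_0|p_t|^2_*\,\diff t<\infty$ a.s. Let $\cL^2$ be the subspace on which this integral has finite mean. Relations between such processes are understood $\bP\otimes\diff t$-a.e. For $y\in\cH_\mu$ and $p\in\cL^0$, define
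\begin{equation}\label{eq_path}
	\xi_t:=\int^t_0a_s\,\diff s+\int^t_0c_s\,\diff W_s,\qquad
	Y^{y,p}_t(\theta):=e^{-\theta t}y(\theta)+\xi_t-\int^t_0\theta e^{-\theta(t-s)}\xi_s\,\diff s.
\end{equation}
For each $\theta$, integration by parts shows that
\begin{equation}\label{eq_OU}
	Y^{y,p}_t(\theta)=e^{-\theta t}y(\theta)+\int^t_0e^{-\theta(t-s)}\,\diff\xi_s,\qquad\text{that is,}\qquad\diff Y^{y,p}_t(\theta)=-\theta Y^{y,p}_t(\theta)\,\diff t+\diff\xi_t.
\end{equation}
The expression in \eqref{eq_path} is jointly measurable, continuous in $t$ and linear in $(y,p)$. It also satisfies
\begin{equation}\label{eq_dom}
	|Y^{y,p}_t(\theta)|\leq|y(\theta)|+2\sup_{s\leq t}|\xi_s|.
\end{equation}
As $r\mu$ is finite, $Y^{y,p}_t\in\cH_\mu$ is a continuous affine function of the path $\xi|_{[0,t]}$. So $Y^{y,p}$ is adapted, and it is $\cH_\mu$-continuous by dominated convergence. Moreover, for any stopping time $\tau\leq T$,
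\begin{equation}\label{eq_causal}
	p=q\ \text{on $[0,\tau]$}\quad\Longrightarrow\quad Y^{y,p}_t=Y^{y,q}_t\ \text{for all $t\leq\tau$, a.s.}
\end{equation}

\begin{lemm}[Energy inequality]\label{lemm_energy}
Let $y\in\cH_\mu$, $p=(a,c)\in\cL^2$ and $Y=Y^{y,p}$. Then $\bE\int^T_0\|Y_t\|^2_{\cV_\mu}\,\diff t<\infty$, and for every $\gamma\in\bR$,
\begin{equation*}
	e^{\gamma T}\bE\|Y_T\|^2_\nu+\bE\int^T_0e^{\gamma t}\big\{2\cE(Y_t)-\gamma\|Y_t\|^2_\nu\big\}\,\diff t\leq\|y\|^2_\nu+\bE\int^T_0e^{\gamma t}\big\{2\langle\nu[Y_t],a_t\rangle+M|c_t|^2\big\}\,\diff t.
\end{equation*}
\end{lemm}

\begin{proof}
Doob's inequality gives $\bE\sup_{t\leq T}|\xi_t|^2<\infty$. Fix $\theta$ and apply It\^o's formula to $e^{\gamma t}|Y_t(\theta)|^2$. By \eqref{eq_dom} and the Cauchy--Schwarz inequality, the quadratic variation of the local martingale part has an integrable square root. That part therefore has mean zero, and
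\begin{equation*}
	e^{\gamma T}\bE|Y_T(\theta)|^2+\bE\int^T_0e^{\gamma t}(2\theta-\gamma)|Y_t(\theta)|^2\,\diff t=|y(\theta)|^2+\bE\int^T_0e^{\gamma t}\big\{2\langle Y_t(\theta),a_t\rangle+|c_t|^2\big\}\,\diff t.
\end{equation*}
Integrate against $\nu$, whose mass is at most $M$. The term containing $2\theta$ is nonnegative, and all other terms are absolutely integrable by \eqref{eq_dom}. Both assertions follow from the theorems of Tonelli and Fubini.
\end{proof}

\subsection{Well-posedness}\label{lift-well-posedness}

We solve \eqref{eq_SEE} and its controlled version at the same time. Fix $y\in\cH_\mu$, $\kappa\geq0$ and a predictable $\bR^n$-valued process $\zeta$ with $\bE\int^T_0|\zeta_t|^2\,\diff t<\infty$. For $p\in\cL^0$, define the predictable process
\begin{equation*}
	\Phi(p)_t:=F(Y^{y,p}_t)+\big(\zeta_t-\kappa\nu[Y^{y,p}_t],\,0\big).
\end{equation*}
The SEE \eqref{eq_SEE} corresponds to $\kappa=0$ and $\zeta=0$.

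\begin{lemm}\label{lemm_fixed}
\begin{itemize}
\item[(i)] $\Phi$ has exactly one fixed point $p$ in $\cL^2$.
\item[(ii)] If $q\in\cL^0$ satisfies $q=\Phi(q)$ on $[0,\tau]$ for a stopping time $\tau\leq T$, then $q=p$ on $[0,\tau]$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) By Lemma \ref{lemm_energy} and Lemma \ref{lemm_Lip} with $\bar h=0$, the map $\Phi$ sends $\cL^2$ into itself. Let $q,\bar q\in\cL^2$, and put $D:=Y^{y,q}-Y^{y,\bar q}=Y^{0,q-\bar q}$ and $C:=M(2\lambda+4\kappa^2)$. By Lemma \ref{lemm_Lip} and \eqref{eq_norms},
\begin{equation*}
	|\Phi(q)-\Phi(\bar q)|^2_*\leq\tfrac32|F(Y^{y,q})-F(Y^{y,\bar q})|^2_*+3\kappa^2|\nu[D]|^2\leq\tfrac34\big\{2\cE(D)+C\|D\|^2_\nu\big\}.
\end{equation*}
Apply Lemma \ref{lemm_energy} to $D$ with $\gamma=-C-M$. Since $2\langle\nu[D],a\rangle\leq M\|D\|^2_\nu+|a|^2$ for every $a\in\bR^n$, we get
\begin{equation*}
	\bE\int^T_0e^{\gamma t}\big\{2\cE(D_t)+C\|D_t\|^2_\nu\big\}\,\diff t\leq\bE\int^T_0e^{\gamma t}|q_t-\bar q_t|^2_*\,\diff t.
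\end{equation*}
Hence $\Phi$ is a strict contraction for the complete norm $(\bE\int^T_0e^{\gamma t}|q_t|^2_*\,\diff t)^{1/2}$ on $\cL^2$.

(ii) For $k\in\bN$, let $\tau_k:=\tau\wedge\inf\{t\,|\,\int^t_0|q_s|^2_*\,\diff s\geq k\}$ and $\chi:=\one_{[0,\tau_k]}$. Both $\chi q$ and $\chi p$ lie in $\cL^2$. By \eqref{eq_causal}, both are fixed points of the strict contraction $\chi\Phi$, so they coincide. Almost surely, $\tau_k=\tau$ for all large $k$.
\end{proof}

\begin{cor}\label{cor_well}
On any basis and for any $y\in\cH_\mu$, the SEE \eqref{eq_SEE} has a unique mild solution $Y^y$. For each $T>0$, the law of $Y^y_T$ does not depend on the basis.
\end{cor}

\begin{proof}
Take $\kappa=0$ and $\zeta=0$, and let $p$ be the fixed point. By \eqref{eq_OU} and Lemma \ref{lemm_energy}, $Y^{y,p}$ is a mild solution on $[0,T]$. If $Y$ is any mild solution, then $q:=F(Y)\in\cL^0$ by Lemma \ref{lemm_Lip}, and \eqref{eq_mild} says that $Y=Y^{y,q}$. Thus $q=\Phi(q)$, and $q=p$ by Lemma \ref{lemm_fixed} (ii). By this uniqueness, the solutions for different $T$ fit together.

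Now let $p^\circ$ be the fixed point on the canonical Wiener space, chosen predictable for the uncompleted filtration, and let $\xi^\circ$ be its It\^o process in \eqref{eq_path}. On an arbitrary basis, $p^\circ(W)$ belongs to $\cL^2$ and its It\^o process is $\xi^\circ(W)$. Indeed, this substitution rule is evident for step processes and extends by the It\^o isometry. Since $W$ has the Wiener law, $p^\circ(W)$ is the fixed point on that basis. So $Y^y_T$ is the same measurable function of $W$ on every basis.
\end{proof}

For bounded Borel functions $f$ on $\cH_\mu$, we set $P_tf(y):=\bE f(Y^y_t)$. Definition \ref{defi_mild} is the solution concept of \cite{Ha24}, so $\{P_t\}_{t\geq0}$ is the semigroup studied there. The semigroup property plays no role below.

\section{Asymptotic log-Harnack inequality}\label{Harnack}

We now add a non-degeneracy condition on the noise.

\begin{assum}\label{assum_inverse}
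There is a measurable map $\sigma^{-1}:\bR^n\to\bR^{d\times n}$ such that $\sigma(x)\sigma^{-1}(x)$ is the identity matrix for every $x$, and $\|\sigma^{-1}\|_\infty:=\sup_x|\sigma^{-1}(x)|<\infty$.
\end{assum}

\subsection{Main result}

The following is \cite[Theorem 4.2]{Ha24}, without its hypothesis that $\sigma$ is bounded.

\begin{theo}\label{theo_Harnack}
Under Assumptions \ref{assum_kernel}--\ref{assum_inverse}, let $m\geq1$ be any number satisfying \eqref{eq_m}. Let $f\geq1$ be a bounded Borel function on $\cH_\mu$ with $\|\nabla\log f\|_\infty<\infty$. Then, for all $t\geq0$ and $y,\bar y\in\cH_\mu$,
\begin{equation}\label{eq_Harnack}
\begin{split}
	P_t\log f(\bar y)\leq\log P_tf(y)&+\frac12\|\sigma^{-1}\|^2_\infty\Big(1+2L^2(1+M)r(m)^{-2}\Big)\|y-\bar y\|^2_{\cH_\mu}\\
	&+r(m)^{-1/2}e^{-\beta t/2}\|y-\bar y\|_{\cH_\mu}\|\nabla\log f\|_\infty.
\end{split}
\end{equation}
\end{theo}

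The plan is to leave $Y^{\bar y}$ untouched and to steer the solution started at $y$ towards it with an additional drift $u$. Lemma \ref{lemm_cost} bounds the effect of any such drift by $\bE\int^T_0|u_t|^2\,\diff t$. For a linear feedback, the energy inequality bounds this cost and the remaining distance simultaneously.

\subsection{Proof of Theorem \ref{theo_Harnack}}

For $t=0$, the inequality follows from the Lipschitz bound for $\log f$ and $r(m)\leq1$. We fix $t=T>0$.

\begin{lemm}\label{lemm_cost}
Let $u$ be a predictable $\bR^n$-valued process with $\bE\int^T_0|u_t|^2\,\diff t<\infty$. Suppose that $p\in\cL^2$ and $Z:=Y^{y,p}$ satisfy $p=F(Z)+(u,0)$. Then
\begin{equation*}
	\bE\log f(Z_T)\leq\log P_Tf(y)+\frac12\|\sigma^{-1}\|^2_\infty\,\bE\int^T_0|u_t|^2\,\diff t.
\end{equation*}
\end{lemm}

\begin{proof}
Put $v_t:=\sigma^{-1}(\mu[Z_t])u_t$, and for $k\in\bN$ let
\begin{equation*}
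	R_t:=\exp\Big(-\int^t_0\langle v_s,\diff W_s\rangle-\frac12\int^t_0|v_s|^2\,\diff s\Big),\qquad\tau_k:=T\wedge\inf\Big\{t\,\Big|\,\int^t_0|v_s|^2\,\diff s\geq k\Big\}.
\end{equation*}
By Novikov's criterion and Girsanov's theorem, $\bQ_k:=R_{\tau_k}\bP$ is a probability measure equivalent to $\bP$, and $W^k:=W+\int^{\cdot\wedge\tau_k}_0v_s\,\diff s$ is a Brownian motion under it. On $[0,\tau_k]$, the process $\xi$ that defines $Z$ in \eqref{eq_path} satisfies
\begin{equation*}
	\diff\xi_t=b(\mu[Z_t])\,\diff t+\sigma(\mu[Z_t])\,\diff W^k_t.
\end{equation*}
Since $Z$ is a function of the path of $\xi$, the process $q:=F(Z)\in\cL^0$ satisfies $Y^{y,q}=Z$, and hence $q=F(Y^{y,q})$, on $[0,\tau_k]$ in the basis $(\bQ_k,W^k)$. By Lemma \ref{lemm_fixed} (ii) and \eqref{eq_causal}, $Z$ agrees on $[0,\tau_k]$ with the mild solution of \eqref{eq_SEE} on that basis. Corollary \ref{cor_well} now gives
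\begin{equation*}
	\bE\big[R_Tf(Z_T)\one_{\{\tau_k=T\}}\big]=\bE_{\bQ_k}\big[f(Z_T)\one_{\{\tau_k=T\}}\big]\leq P_Tf(y).
\end{equation*}
The events $\{\tau_k=T\}$ increase to an event of probability one, so $\bE[R_Tf(Z_T)]\leq P_Tf(y)$. We have $|v_t|\leq\|\sigma^{-1}\|_\infty|u_t|$, so the stochastic integral in $\log R_T$ has mean zero. Jensen's inequality then yields
\begin{equation*}
	\bE\log f(Z_T)-\frac12\bE\int^T_0|v_t|^2\,\diff t=\bE\log\big(R_Tf(Z_T)\big)\leq\log P_Tf(y).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_Harnack}]
Let $\bar Y:=Y^{\bar y}$. By construction, $\bar Y=Y^{\bar y,\bar p}$ with $\bar p=F(\bar Y)\in\cL^2$. Let $p$ be the fixed point from Lemma \ref{lemm_fixed} for the initial condition $y$, with $\kappa=\lambda$ and $\zeta=\lambda\nu[\bar Y]$. Put
\begin{equation*}
	Z:=Y^{y,p},\qquad D:=Z-\bar Y,\qquad u:=-\lambda\nu[D].
\end{equation*}
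Then $p=F(Z)+(u,0)$, and $D=Y^{y-\bar y,(a,c)}$ with $(a,c):=F(Z)-F(\bar Y)+(u,0)$. The inequality $2\langle x,x'\rangle\leq|x|^2+|x'|^2$ and Lemma \ref{lemm_Lip} give
\begin{equation}\label{eq_dissipation}
	2\langle\nu[D],a\rangle+M|c|^2\leq(1-2\lambda)|\nu[D]|^2+|F(Z)-F(\bar Y)|^2_*\leq\cE(D)-\lambda|\nu[D]|^2.
\end{equation}
Hence Lemma \ref{lemm_energy} with $\gamma=\beta$ shows that
\begin{equation}\label{eq_coupling}
	e^{\beta T}\bE\|D_T\|^2_\nu+\bE\int^T_0e^{\beta t}\big\{\cE(D_t)-\beta\|D_t\|^2_\nu+\lambda|\nu[D_t]|^2\big\}\,\diff t\leq\|y-\bar y\|^2_\nu.
\end{equation}
In view of \eqref{eq_norms}, this contains the two bounds
\begin{equation*}
	\bE\int^T_0|u_t|^2\,\diff t\leq\lambda\|y-\bar y\|^2_{\cH_\mu},\qquad\bE\|D_T\|_{\cH_\mu}\leq r(m)^{-1/2}e^{-\beta T/2}\|y-\bar y\|_{\cH_\mu}.
\end{equation*}
By the Lipschitz continuity of $\log f$, Lemma \ref{lemm_cost} and the first bound,
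\begin{align*}
	P_T\log f(\bar y)=\bE\log f(\bar Y_T)&\leq\bE\log f(Z_T)+\|\nabla\log f\|_\infty\,\bE\|D_T\|_{\cH_\mu}\\
	&\leq\log P_Tf(y)+\frac\lambda2\|\sigma^{-1}\|^2_\infty\|y-\bar y\|^2_{\cH_\mu}+\|\nabla\log f\|_\infty\,\bE\|D_T\|_{\cH_\mu}.
\end{align*}
Inserting the second bound and the value \eqref{eq_lambda} of $\lambda$, we obtain \eqref{eq_Harnack}.
\end{proof}

\end{document}
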